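\documentclass{llncs}
\usepackage{amsmath,amssymb}

\makeatletter
\let\c@lemma\c@theorem
\let\c@definition\c@theorem
\let\c@proposition\c@theorem
\makeatother

\begin{document}

\title{Online Feasibility of Sporadic Task Systems \\ is EXPTIME-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Sporadic task systems are the standard model of recurrent real-time
workloads. Such a system is \emph{online feasible} if some scheduler that
learns of jobs only when they arrive meets every deadline. On
multiprocessors, this property has been known since 2010 to be decidable in
exponential time, but the only lower bound was the coNP-hardness of the
one-processor case. In this paper, we prove that online feasibility is
EXPTIME-complete for every fixed number $m\ge 3$ of processors. It remains
EXPTIME-hard when processors can be shared in arbitrary fractions. The proof
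turns deadlines into costs, and its analysis resembles the subsumption of priced states that
was developed for weighted timed automata.
\end{abstract}

\section{Introduction}

Sporadic tasks~\cite{Mok83} date from the early 1980's. A task releases jobs
at unpredictable times, subject only to a minimal separation, and each job
must receive some amount of service before its deadline. On one processor the
model is well understood. Serving the earliest deadline first is
optimal~\cite{Der74}, and deciding whether all deadlines can be met is
coNP-complete~\cite{ER10,EY15}.

On several processors, knowledge of the future matters~\cite{DM89}. Suppose
that one processor is free now and that two jobs are waiting. The first needs
one unit of service. The second needs two units and has a later deadline. If
the only other opportunity is a single instant with two free processors,
before the first deadline, we should serve the second job now. If it consists
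of two instants between the deadlines, we should serve the first. Fisher,
Goossens and Baruah~\cite{FGB10} showed that sporadic tasks can create such
dilemmas. For a system designer, the relevant question is therefore
\emph{online} feasibility.

Finding exact multiprocessor tests is among the open problems listed by Baruah
and Pruhs~\cite{BP10}. Bonifaci and Marchetti-Spaccamela~\cite{BM12} showed
that online feasibility is decidable in exponential time, and asked for a
better algorithm or for hardness above coNP. We know of no published progress
on either bound. The obstacle to a lower bound is that the model has no
control structure. A task is just three integers, tasks do not communicate,
and the environment may shift or omit any job.

\bigskip
In this paper, we show that online feasibility is EXPTIME-complete, already on
three processors. In particular, and unconditionally, it has no
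polynomial-time algorithm.

Our analysis resembles the way Bouyer, Colange and Markey~\cite{BCM16}, building
on~\cite{LBB01}, explore weighted timed automata. They pair each clock
valuation with the cost paid to reach it. A priced state is \emph{subsumed},
and can be ignored, when another one offers the same futures at no greater
cost. They use this to make an algorithm terminate, whereas we use a similar comparison to
control the environment. We give the environment a cost to minimize, and design
this cost so that a few reference behaviours subsume all others: any behaviour
either pays more than a reference behaviour, or releases its jobs no earlier,
up to a fixed tolerance. The reference behaviours are the plays of an
EXPTIME-hard game. We need
none of the theorems of~\cite{BCM16}.

\paragraph{Related work.}
The closest work is~\cite{BM12}, whose model and upper bound we use. An
algorithm for the same problem is developed in~\cite{GGN17}. PSPACE-hardness is
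known for two different questions: checking a scheduler that is given in
advance~\cite{GGL13}, and feasibility of tasks structured as acyclic
graphs~\cite{BM25}. It is also known for periodic problems such as those
of~\cite{Orl81,HO15} and, recently, for pinwheel scheduling~\cite{FKM26}. The
idea of running a long computation through a periodic instance comes from that
line of work. Chinese remaindering has been used to relate the phases of tasks
since~\cite{LM80}. Our gadget for the moves of the scheduler elaborates on the
dilemma of~\cite{DM89,FGB10}. Our second theorem relies on the interactive
proofs of~\cite{GKR15}.

\medskip
The longer proofs are collected in the appendix.

\section{Sporadic task systems}

In this section we fix the model, following~\cite{BM12}, and state our results.
The time domain is $\mathbb N$, and its elements are called \emph{instants}.

\begin{definition}
A \emph{task} is a triple $(C,D,T)$ of positive integers with $C\le D\le T$,
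called its \emph{work}, \emph{deadline} and \emph{period}. A \emph{task system}
is a finite list of tasks, written in binary. A \emph{release sequence} assigns
to each task a set of instants, any two of which are at least $T$ apart. Each
such instant $r$ releases a \emph{job} with \emph{window} $[r,r+D)$.
\end{definition}

A \emph{schedule} on $m$ processors gives each job, at each instant of its
window, an amount of service in $\{0,1\}$, with a total of at most $m$ per
instant. A \emph{continuous} schedule may use any amounts in $[0,1]$. A job is
\emph{pending} from its release until it has received its work, and further
service is ignored. A schedule is \emph{correct} if every job receives its
work. (In~\cite{BM12} a job may also ask for less than $C$. This changes
nothing, as a scheduler can treat it as if it had asked for $C$.)

\subsection*{The online-feasibility problem}

A system is \emph{feasible} if every release sequence has a correct schedule.
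It is \emph{online feasible} if these schedules can be chosen so that the
service at instant $t$ depends only on the releases at instants up to $t$.
\emph{Continuous online feasibility} is defined in the same way with continuous
schedules. Online feasibility is decidable in time $2^{O(s)}$, where $s$ is the
size of the input~\cite{BM12}.

\begin{theorem}\label{th:main}
For every fixed $m\ge3$, online feasibility on $m$ processors is
EXPTIME-complete. Hardness holds even for systems that are known to be
feasible.
\end{theorem}

\begin{theorem}\label{th:cont}
For every fixed $m\ge3$, continuous online feasibility on $m$ processors is
EXPTIME-hard.
\end{theorem}

Adding a task $(1,1,1)$ has the effect of removing one processor, so from now
on $m=3$.

\section{Sweeping games}\label{sec:game}

In this section we describe the problem from which we reduce. A \emph{sweeping
game} has a \emph{head} bit $h$ and \emph{cell} bits $z_0,\dots,z_{n-1}$, with
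$n$ odd, all with given initial values. It also has a program of $P$
instructions, where $n$ divides $P$, and a number $J\ge1$ of \emph{passes},
written in binary. A play has $K=JP$ steps. Step $k$, for $0\le k<K$, applies
instruction $k\bmod P$ to $h$ and to $z=z_{k\bmod n}$. There are two kinds of
instructions.
\begin{itemize}
\item A \emph{gate} simultaneously assigns one of $1,\ h\vee z,\ h,\ 0$ to $h$
  and one of $1,\ z,\ h\wedge z,\ 0$ to $z$.
\item A \emph{choice} belongs to Eve or to Adam. Its owner picks a move
  $t\in\{0,1\}$, and $(h,z)$ becomes $(t,1-t)$.
\end{itemize}
We require that the program contain exactly one choice of Adam, and that
$(h,z)=(0,1)$ before every choice of every play. Eve wins if $h=0$ at the end
of every pass.

\begin{lemma}\label{lem:game}
For every language in EXPTIME there is a polynomial-time map from words to
sweeping games such that Eve has a winning strategy for members, and Adam has
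one for non-members. One can further ensure that, for non-members, Eve wins
with probability at most $1/2$ when Adam's moves are independent fair coins.
\end{lemma}

The second sentence is used only for Theorem~\ref{th:cont}.

\section{The reduction}\label{sec:red}

In this section we turn a sweeping game into a task system, in which the
environment will play for Eve and the scheduler for Adam.

The plan is as follows. Two \emph{blockers} keep two processors busy, except
for rare instants called \emph{holes}. A \emph{long} job needs the third
processor during all but $L$ instants of its window. All other jobs are
\emph{small}, and any small work that is not done in holes is charged to this
allowance $L$. The environment therefore wants to fit as many small jobs as
possible in the long window, which leaves each job very little room to move. It
then wants small windows to overlap, so that few holes can be used. The number
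of usable holes is its cost.

We measure lengths in \emph{slots}. A slot will consist of a large number
$\Lambda$ of instants.

\subsection{The layout}

Let
\[
\sigma=2000(K+n),\quad G=10\sigma,\quad A=200KG,\quad \Pi=P(200G+500).
\]
For $\nu\in\mathbb Z$, \emph{site} $\nu$ is the interval $[2\nu G,2(\nu+1)G)$,
and its \emph{level} $\ell$ is the position $(2\nu+1)G+\ell$. The level of an
interval is that of its left end. The sites with $0\le\nu<100K$ are
\emph{active}, and they partition $[0,A)$.

The head \emph{visits} the sites $4\mathbb Z$, and cell $i$ visits the sites
$100i+25n\mathbb Z$. Site $100k$ is visited by the head and by cell
$k\bmod n$. We call it \emph{meeting} $k$, and attach instruction $k\bmod P$ to
it. Since $n$ is odd, every other visited site has a single visitor, and we
call it \emph{private}. Between two of its meetings, the head visits $24$
private sites, which we split into three \emph{stages} of eight. A cell visits
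three, one per stage. There are $28K$ visited active sites.

Levels at meeting $k$ are always quoted relative to $b_k=500k$. A bit is
encoded by a level, and the \emph{reference levels} at a meeting are these:
\[
\begin{array}{l|cccc|cc}
 & \multicolumn{4}{c|}{\text{gate applied to }(h,z)}
 & \multicolumn{2}{c}{\text{choice}}\\
 & (0,0)&(1,0)&(0,1)&(1,1)&\ t=0\ &\ t=1\\ \hline
\text{head}&95&200&100&200&95&100\\
\text{cell}&0&0&100&200&400&100
\end{array}
\]
Each of the two visitors has a \emph{threshold} $\theta$, determined by what
the instruction assigns to it:
\[
\begin{array}{l|ccccc}
\text{head}&1&\ h\vee z\ &h&\ 0\ &\text{choice}\\ \hline
\theta&-100&95&100&\ 200\ &95
\end{array}
\qquad
\begin{array}{l|ccccc}
\text{cell}&1&\ z\ &h\wedge z&\ 0\ &\text{choice}\\ \hline
\theta&-100&0&100&\ 200\ &100
\end{array}
\]
By inspection, the reference level is at most $\theta$ if the new bit is $0$,
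and at least $\theta+5$ if it is $1$.

Put $(\alpha_0,\alpha_1,\gamma)=(95,200,300)$ for the head and $(0,100,400)$
for cells. At each of its sites, a visitor has two \emph{marks}
$(\mu_0,\mu_1)$. At a meeting they are $(\alpha_0,\alpha_1)$. Between its
consecutive meetings $k$ and $k'$, with $\theta$ its threshold at $k$, the
marks in the three stages are
\[
(b_k+\theta,\ b_k+\gamma),\qquad (b_k+\theta,\ b_{k'}+\alpha_1),\qquad
(b_{k'}+\alpha_0,\ b_{k'}+\alpha_1).
\]
In all cases $\mu_1\ge\mu_0+100$. The reference level at a private site is the
mark indexed by the current bit of the visitor. Its \emph{start level} is the
mark indexed by its initial bit at its first active site. In every play, the
reference levels of a visitor are nondecreasing and are at least its start
level.

We now place some fixed intervals, at all visited sites, active or not.
\begin{itemize}
\item \emph{Shelters} have length $15$. A gate meeting has one at level $0$,
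  and a choice meeting has one at level $400$. A private site has one at each
  mark, with one exception. If $k\equiv-1\pmod P$, then in the first stage of
  the head after meeting $k$, the shelter of $\mu_1$ is moved to level
  $b_k-200$.
\item Each meeting of Adam has three \emph{walls}, of total length $998$:
  \[
  W_1=[-890.1,\,79.9),\qquad W_2=[81,\,99),\qquad W_3=[100.1,\,110.1).
  \]
\item The \emph{background} consists of the intervals of length $\Pi-1$ that
  remain when the \emph{gap} $[99,100)$ of each meeting of Adam is removed from
  the line.
\end{itemize}
Replacing $k$ by $k+P$ translates all these intervals by $\Pi$. They therefore
form $O(P)$ families $[\varphi+jU,\varphi+jU+d)$, $j\in\mathbb Z$, with $U=\Pi$
and $0\le\varphi<U$. We call each family a \emph{track}, with period $U$,
length $d$, phase $\varphi$ and \emph{slack} $s=0$.

We add one track for each cell and two identical tracks for the head, called
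the \emph{first} and \emph{second} head. These $n+2$ tracks are the
\emph{chains}. They have length $15$ and slack $2\sigma$. The period is $8G$
for a head and $50nG$ for a cell. The phase is the position of the start level
at the first active site. Let $q$ be the total number of tracks.

\subsection{Fixing the phases}

Sporadic tasks have no phases. We obtain them by perturbing the periods and
placing the layout far from both ends of the long window.

\begin{lemma}\label{lem:crt}
One can compute in polynomial time an integer $\kappa$ divisible by $10$, and
multiples $U'_1,\dots,U'_q,X,Z$ of $1/\kappa$, such that, with $H=2X+2A+Z$:
\begin{enumerate}
\item $0\le U'_l-U_l\le 1/(200A)$ for every track $l$;
\item $4A<Z<X$ and $X\equiv Z\equiv0.1\pmod{4000}$;
\item $X+\varphi_l$ and $H-d_l-s_l$ are multiples of $U'_l$ for every track $l$.
\end{enumerate}
\end{lemma}

The \emph{direct copy} of the layout is $[X,X+A)$. Its image under the
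reflection $x\mapsto H-x$ is the \emph{mirror copy}. The three remaining
intervals of $[0,H)$ are the \emph{pads}. To cover the pads we add four tracks
of slack $0$: two with $(d,U')=(X,H-X)$ and two with $(d,U')=(Z,X+A)$. All
$q+4$ tracks satisfy $U'-d-s\ge1$.

Let $N_l=(H-d_l-s_l)/U'_l+1$. A \emph{full placement} consists, for each track
$l$, of $N_l$ intervals of length $d_l$ starting at $jU'_l+y_j$, for
$0\le j<N_l$, where the \emph{delays} satisfy
\[
-0.001\le y_0\le y_1\le\dots\le y_{N_l-1}\le s_l+0.001 .
\]

\begin{lemma}\label{lem:place}
The reflection of a full placement is a full placement. In a full placement,
each pad is covered twice, up to $0.001$ at its ends. The intervals of the $q$
original tracks that meet the direct copy are as follows.
\begin{itemize}
\item The shelters and walls of the active sites, and the background, appear
  within $0.01$ of their positions in the layout. Each of the $J$ gaps has
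  length at least $1$.
\item Each chain has one interval at each active site that it visits. The
  levels of these intervals are nondecreasing, at least the start level minus
  $0.01$, and less than $3\sigma$ in absolute value.
\end{itemize}
\end{lemma}

In the mirror copy, we measure sites and levels after reflection.

\subsection{The task system}

We set
\begin{gather*}
N=\textstyle\sum_l N_l,\qquad \zeta=2\lfloor X\rfloor+\lfloor Z\rfloor,\qquad
Q=30(28K-J)+1021J,\\
w=4\lceil H\rceil,\qquad \delta=w(q+4)+6,\\
B=wN+6(\zeta/4000+2J)-2\zeta-2(A-J+Q).
\end{gather*}
Since $Q\le A$, we have $B\ge wN-2H>0$. Let $\Lambda$ be the least multiple of
$\kappa$ above $3000\delta+B+J$. For $B\le L\le B+J$, the system $\tau(L)$ has
the following tasks.
\[
\begin{array}{l|ccc}
&\text{work}&\text{deadline}&\text{period}\\ \hline
\text{two blockers}&\Lambda-1&\Lambda-1&\Lambda\\
\text{the long task}&\ \Lambda H+\delta-L\ &\ \Lambda H+\delta\ &
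  \ \Lambda H+\delta+\Lambda\\
\text{one \emph{heavy} task per track}&w&\Lambda d+\delta&\Lambda U'\\
\text{the \emph{light} task }\lambda_0&5&1005\Lambda+\delta&4000\Lambda\\
\text{the \emph{light} task }\lambda_1&1&1000\Lambda+\delta&4000\Lambda
\end{array}
\]
This system is computable in polynomial time. The heavy and light tasks are the
small ones, and $\delta$ is the sum of their works. The last $\delta$ instants
of the window of a small job are its \emph{grace period}. The rest of the
window is its \emph{span}.

\section{Correctness of the reduction}\label{sec:corr}

In this section we prove Theorem~\ref{th:main}. We first translate strategies
of Eve, and then strategies of Adam.

\subsection{The environment}

\begin{proposition}\label{prop:env}
Assume that Eve has a winning strategy. Then $\tau(L)$ is not online feasible
if $L<B+J$, and not continuously online feasible if $L<B+J/2$.
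\end{proposition}

The environment keeps the chains at their reference levels. At each meeting of
Adam it releases both light jobs, which compete for the hole between $W_1$ and
$W_2$. It then picks the move that makes the decision of the scheduler wrong,
so that one hole is wasted. In this way the scheduler dictates Adam's moves.

\subsection{The scheduler}

Number the processors $0,1,2$. For $p=1,2$, processor $p$ serves the $p$-th
blocker, and a \emph{$p$-hole} is an instant outside the windows of that
blocker. Whatever the releases, an interval of $x$ slots contains at least
$\lfloor x\rfloor$ $p$-holes.

Outside the windows of the long task, processor $0$ serves a pending small job
with earliest deadline, and holes are not used. Inside a long window, the rules
are as follows.
\begin{itemize}
\item Processor $0$ serves a pending small job in its grace period, with
  earliest deadline, if there is one. Otherwise it is offered to the long job.
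\item Holes are given only to pending small jobs that are within their span. A
  $1$-hole goes to a heavy job other than the background if possible, otherwise
  to the \emph{preferred} light task, and otherwise to the other light task.
\item A $2$-hole goes to a job that processor $1$ is not serving at that
  instant. The order of priority is: background, other heavy jobs, $\lambda_0$,
  $\lambda_1$.
\end{itemize}
Positions are measured from the start of the current long window. The preferred
task is $\lambda_0$, with two exceptions. At the $j$-th meeting of Adam in the
direct copy it is $\lambda_{\beta_j}$, where the bit $\beta_j$ is chosen on
entering the site. At a meeting of Adam in the mirror copy it becomes
$\lambda_1$, for the rest of the site, once a $2$-hole of that site has been
given to a job other than the background.

Fix a long window. Its \emph{loss} is the number of its instants at which
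processor $0$ serves a small job, and such a job is called \emph{charged}. The
long job is completed if the loss is at most $L$.

\begin{lemma}\label{lem:basic}
All blockers and small jobs meet their deadlines, and the spans of charged jobs
lie in $[-0.001,H+0.001]$. Either the loss is at most $B$, or the spans of the
charged heavy jobs form a full placement and no other heavy job is pending
during the long window.
\end{lemma}

The scheduler also maintains an \emph{observed play} of the game. The observed
move at a choice step $k$ is $0$ if the first head releases a job at meeting
$k$ of the direct copy at a level at most $97$. Otherwise it is $1$. This play
depends only on the releases. We write $t_1,\dots,t_J$ for Adam's moves in it.

\subsection{Subsumption}

Two levels are \emph{near} if they differ by less than $1.01$. A meeting is
\emph{tame} if both heads have their level there in $(92,303)$. A full
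placement is \emph{regular} if, at the active sites of the direct copy:
\begin{description}
\item[(R1)] every meeting is tame;
\item[(R2)] at a private site, each chain interval is near the level of a
  shelter;
\item[(R3)] at a meeting that is not Adam's, the cell is near the level of the
  shelter or near the first head;
\item[(R4)] at a meeting of Adam with observed move $0$, the level of the cell
  is not in $(98.9,303)$.
\end{description}
Here the level of a shelter means its level in the layout.

The next two lemmas form the subsumption argument. The first compares costs: no
behaviour is cheaper than the reference, and irregular ones are penalized. The
second compares futures. Since the only constraints on releases are minimal
separations, a chain at a lower level has all the futures of a chain at a
higher one.

\begin{lemma}\label{lem:cost}
In the second case of Lemma~\ref{lem:basic}, the loss is at most
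$B+|\{j\mid\beta_j=t_j\}|$. If the placement is not regular, there is an index
$j_0$, depending only on the placement, such that the loss is at most
$B+|\{j\ne j_0\mid\beta_j=t_j\}|$.
\end{lemma}

\begin{lemma}\label{lem:subsume}
In a regular placement, at every active private site of the direct copy, the
level of the first head or of the cell is at least its reference level in the
observed play minus $1.01$. Moreover, Eve wins the observed play.
\end{lemma}

The full placement of Lemma~\ref{lem:basic} consists of all heavy spans
contained in $[-0.001,H+0.001]$, so it does not depend on the bits $\beta_j$.
The three lemmas thus give the following.

\begin{proposition}\label{prop:sched}
For every release sequence and every long window, the loss is at most
$B+|\{j\mid\beta_j=t_j\}|$. If Adam wins the observed play, one index, which
does not depend on $\beta_1,\dots,\beta_J$, can be left out of this count.
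\end{proposition}

\begin{proof}[of Theorem~\ref{th:main}]
Membership in EXPTIME is the result of~\cite{BM12}. For hardness, take
$L=B+J-1$. If Eve has a winning strategy, then $\tau(L)$ is not online feasible
by Proposition~\ref{prop:env}.

Otherwise Adam has a winning strategy. Let $\beta_j$ be the move that it
prescribes after the play observed so far. This scheduler is online. If
$\beta_j\ne t_j$ for some $j$, the loss is at most $L$. If not, Adam wins the
observed play, and the loss is again at most $L$.

In both cases $\tau(L)$ is feasible, because a scheduler that knows the
releases can take $\beta_j=1-t_j$. \qed
\end{proof}

\section{Continuous schedules}\label{sec:cont}

In this section we explain Theorem~\ref{th:cont}. Suppose that the bits
$\beta_j$ are drawn at random, with probabilities that depend only on past
releases. The expected amounts of service then form a continuous online
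schedule, which is correct if every expected loss is at most $L$.

\begin{remark}
With fair coins, the expected loss is at most $B+J/2$. So if Eve has a winning
strategy and $J\ge2$, then $\tau(B+J-1)$ is continuously online feasible but
not online feasible. For plain feasibility, in contrast, the two kinds of
schedules are equivalent~\cite{BM12}.
\end{remark}

When Eve cannot win with high probability, biased coins do better.

\begin{lemma}\label{lem:bias}
If Eve wins with probability at most $1/2$ against fair coins, then the bits
$\beta_j$ can be drawn so that the expected loss is always at most $B+J/2-1/8$.
\end{lemma}

With Proposition~\ref{prop:env}, this yields a reduction to
$\tau(B+J/2-1/8)$. The long task of that system has a fractional work, which we
remove by scaling in Appendix~\ref{app:cont}.

\section{Conclusion}

We have determined the complexity of online feasibility for sporadic tasks on
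three or more processors. The proof gives the environment a cost, under which
all its behaviours are subsumed by the plays of a game.

Three questions are left open. Our construction does not cover two processors.
It needs numbers written in binary. For continuous schedules it gives only a
lower bound, and we do not know whether that problem is decidable.

\begin{thebibliography}{99}
\bibitem{BP10} S.~Baruah and K.~Pruhs. Open problems in real-time scheduling.
  \emph{Journal of Scheduling} 13(6), 2010.
\bibitem{BM12} V.~Bonifaci and A.~Marchetti-Spaccamela. Feasibility analysis of
  sporadic real-time multiprocessor task systems. \emph{Algorithmica} 63(4),
  2012. arXiv:1004.2033.
\bibitem{BM25} V.~Bonifaci and A.~Marchetti-Spaccamela. Feasibility analysis of
  recurrent DAG tasks is PSPACE-hard. \emph{Theoretical Computer Science}, 2025.
\bibitem{BCM16} P.~Bouyer, M.~Colange and N.~Markey. Symbolic optimal
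  reachability in weighted timed automata. \emph{CAV}, 2016.
\bibitem{CKS81} A.~Chandra, D.~Kozen and L.~Stockmeyer. Alternation.
  \emph{Journal of the ACM} 28(1), 1981.
\bibitem{Der74} M.~Dertouzos. Control robotics: the procedural control of
  physical processes. \emph{IFIP Congress}, 1974.
\bibitem{DM89} M.~Dertouzos and A.~Mok. Multiprocessor on-line scheduling of
  hard-real-time tasks. \emph{IEEE Trans. Software Engineering} 15(12), 1989.
\bibitem{ER10} F.~Eisenbrand and T.~Rothvo{\ss}. EDF-schedulability of
  synchronous periodic task systems is coNP-hard. \emph{SODA}, 2010.
\bibitem{EY15} P.~Ekberg and W.~Yi. Uniprocessor feasibility of sporadic tasks
  with constrained deadlines is strongly coNP-complete. \emph{ECRTS}, 2015.
\bibitem{FGB10} N.~Fisher, J.~Goossens and S.~Baruah. Optimal online
  multiprocessor scheduling of sporadic real-time tasks is impossible.
  \emph{Real-Time Systems} 45, 2010.
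\bibitem{FKM26} D.~Fotakis, S.~Kanellopoulos, G.~Mitropoulos, A.~Pagourtzis,
  C.~Papadimitriou, C.~Pergaminelis and T.~Tolias. Pinwheel scheduling is
  PSPACE-complete. arXiv:2611.34869, 2026.
\bibitem{GGL13} G.~Geeraerts, J.~Goossens and M.~Lindstr\"om. Multiprocessor
  schedulability of arbitrary-deadline sporadic tasks: complexity and antichain
  algorithm. \emph{Real-Time Systems}, 2013.
\bibitem{GGN17} G.~Geeraerts, J.~Goossens and T.-V.-A.~Nguyen. A backward
  algorithm for the multiprocessor online feasibility of sporadic tasks.
  arXiv:1704.00999, 2017.
\bibitem{GKR15} S.~Goldwasser, Y.~Kalai and G.~Rothblum. Delegating computation:
  interactive proofs for muggles. \emph{Journal of the ACM} 62(4), 2015.
\bibitem{HO15} H.-M.~Ho and J.~Ouaknine. The cyclic-routing UAV problem is
  PSPACE-complete. \emph{FoSSaCS}, 2015.
\bibitem{LBB01} K.~Larsen, G.~Behrmann, E.~Brinksma, A.~Fehnker, T.~Hune,
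  P.~Pettersson and J.~Romijn. As cheap as possible: efficient cost-optimal
  reachability for priced timed automata. \emph{CAV}, 2001.
\bibitem{LM80} J.~Leung and M.~Merrill. A note on preemptive scheduling of
  periodic, real-time tasks. \emph{Information Processing Letters} 11(3), 1980.
\bibitem{Mok83} A.~Mok. \emph{Fundamental design problems of distributed systems
  for the hard-real-time environment}. PhD thesis, MIT, 1983.
\bibitem{Orl81} J.~Orlin. The complexity of dynamic languages and dynamic
  optimization problems. \emph{STOC}, 1981.
\end{thebibliography}

\appendix

\section{Details for Section~\ref{sec:game}}

\begin{proof}[of Lemma~\ref{lem:game}]
EXPTIME equals alternating polynomial space~\cite{CKS81}. So the language has a
one-tape polynomial-space machine that, at each step, receives a bit from Eve
and then a bit from Adam. The machine halts on all branches, and Eve can force
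acceptance exactly for members. We let halting configurations repeat forever.

Write configurations as words of a fixed polynomial length, and let $J$ be the
number of such words. Use one cell for each pair of a position and a letter,
which holds $1$ when that letter is at that position. Each letter of the next
configuration is determined by three adjacent letters and the two moves. Hence
each new bit is a disjunction of conjunctions of old bits, of the moves, and of
the complements of the moves.

Consider a \emph{sweep} of $n$ steps in which all instructions but one leave
$(h,z)$ unchanged. Such a sweep can set any bit to a constant, or perform
$h:=h\vee z_i$ or $z_i:=z_i\wedge h$. Copies are obtained by $h:=0$;
$h:=h\vee z_i$ and by $z_i:=1$; $z_i:=z_i\wedge h$. So a constant number of
sweeps stores the conjunction or the disjunction of two cells in a third one.

A pass proceeds as follows. For Eve and then for Adam, it sets $h:=0$ and
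$z_i:=1$ for a dedicated cell, executes a choice on that cell, and saves $h$ in
another cell. This stores the move and its complement. The pass then computes
the next configuration in auxiliary cells and copies it back. Finally it loads
into $h$ the disjunction of the bits that denote the rejecting state. An unused
cell makes $n$ odd if needed. Eve wins a play exactly when the machine accepts.
The first claim follows, since finite games are determined.

For the second claim we use the following theorem of~\cite{GKR15}. Every
language in P has a public-coin interactive proof, with perfect completeness
and soundness error $1/2$, whose verifier runs in polynomial time and
logarithmic space. Apply it to an exponentially padded version of our language.
Keeping the position in the padding in a counter, the verifier runs in space
polynomial in the length of the unpadded word. Use this verifier as the machine
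above, with Eve's bits as the messages of the prover and Adam's bits as the
coins. Perfect completeness means that, for members, Eve wins against all
sequences of coins. \qed
\end{proof}

\section{Details for Section~\ref{sec:red}}

\subsection{Proof of Lemma~\ref{lem:crt}}

Let $M=200A(q+1)$ and $u_l=MU_l+l$ for $1\le l\le q$. These integers are
distinct. Put
\[
R=M\prod_{l<l'}|u_l-u_{l'}|,\qquad \kappa=RM,\qquad U'_l=(Ru_l+1)/\kappa .
\]
Then $U'_l-U_l=(Rl+1)/\kappa\le(q+1)/M$, which is the first condition.

Each integer $\kappa U'_l$ is coprime to $R$, hence to $4000\kappa$. A prime
dividing both $\kappa U'_l$ and $\kappa U'_{l'}$, with $l\ne l'$, would divide
$R(u_l-u_{l'})$, hence $R$. So the moduli
$4000\kappa,\kappa U'_1,\dots,\kappa U'_q$ are pairwise coprime.

The remaining congruences prescribe the residues of $\kappa X$ for these
moduli, and then those of $\kappa Z$. We solve them by Chinese remaindering,
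and add multiples of the product of the moduli to obtain $4A<Z<X$. All these
numbers have polynomially many bits. \qed

\subsection{Proof of Lemma~\ref{lem:place}}

Since $H-d_l=(N_l-1)U'_l+s_l$, the reflection maps interval $j$ with delay $y$
to interval $N_l-1-j$ with delay $s_l-y$. This proves the first claim. Up to
$0.001$, the pad tracks occupy $[0,X)$ and $[H-X,H)$, or $[0,Z)$,
$[X+A,X+A+Z)$ and $[H-Z,H)$. This proves the second.

Attribute each private site to the previous meeting of its visitor. The marks,
shelters and walls attributed to meetings $-n\le k<K$ lie between the levels
$-\sigma/2$ and $\sigma/2$. Those of meetings $k<-n$ have negative sites and
negative levels. Those of meetings $k\ge K$ have sites at least $100K$ and
levels above $-\sigma$. As $G=10\sigma$, the shelters and walls of active sites
are inside $[0,A)$, the others are outside, and all are more than $\sigma$ away
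from $0$ and $A$. The same holds for the gaps, and for the intervals of a chain
delayed by at most $2\sigma+1$.

By Lemma~\ref{lem:crt}, the intervals of a track can be reindexed so that they
start at $X+\varphi+jU'+y$, where $y$ is the delay. In the layout they start at
$X+\varphi+jU$. Consider the indices from $-1$ to that of the first interval
that starts after the direct copy. They are at most $A$, so the drift $j(U'-U)$
is at most $0.005$ in absolute value. It is also nondecreasing in $j$. The
claims on positions and levels follow. Finally, a gap has length at least
$U'-(\Pi-1)\ge1$. \qed

\section{Details for Section~\ref{sec:corr}}

\subsection{Proof of Proposition~\ref{prop:env}}

Fix an online scheduler, possibly continuous. We build the release sequence
step by step, looking at the service given so far.

\paragraph{The releases.}
Release one long job at instant $\Lambda$, and measure positions from there.
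Release both blockers periodically, so that their holes in the long window are
exactly the instants at positions $i+1/2$, for integers $i$.

The heavy spans form a full placement, in which the tracks of slack $0$ have
delay $0$. A chain has delay $0$ before the direct copy. In the direct copy its
delay is its reference level minus its start level, which is nondecreasing and
lies in $[0,\sigma]$. In the middle pad its delay is $\sigma$. The remainder is
the reflection of the first half.

Each light task releases one job every $4000$ slots in each pad, beginning at
the start of the pad, for a total of $\zeta/4000$ jobs. It also releases a job
at level $-890$ of each meeting of Adam in the direct copy, and a job with the
reflected span in the mirror copy. All small windows lie in the long window,
and the total small work is $wN+6(\zeta/4000+2J)$.

It remains to define the play that determines the reference levels. Eve follows
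her winning strategy. At a meeting of Adam, let $x$ be the service received by
the job of $\lambda_1$ before level $81$. Adam's move is $1$ if $x\ge1/2$, and
$0$ otherwise. No chain is released at this meeting before level $95$, so the
decision is made in time.

\paragraph{The capacity.}
Outside the holes, the blockers need two processors. At a hole, the long job
and the small jobs together receive at most $1+e$, where the \emph{extra} $e$
is the minimum of $2$ and the service given to small jobs. So in a correct
schedule, $L$ is at least the total small work minus the sum of the extras.

The ends of the pads, and the ends of small windows in the two copies, are less
than $1/2$ away from integers. To count holes we may therefore round them. The
pads contribute extras of at most $2\zeta$. In a copy, a slot contributes at
most $2$, and at most $1$ if it lies in no small window except the background.

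Since Eve wins the play, every chain at a private site coincides with a
shelter. At a meeting that is not Adam's, the cell coincides with the shelter
or with the heads. So at each of these sites the windows other than the
background cover $30$ slots. At a meeting of Adam they cover $[-890,115)$ and
$[400,415)$, that is, $1020$ slots. Each copy thus contributes at most
\[
A+30(28K-J)+1020J=A-J+Q .
\]

We improve this bound at each meeting of Adam in the direct copy.
\begin{itemize}
\item If the move is $1$, the only small windows containing slot $[99,100)$ are
  the light ones. Its extra is at most $2-x$.
\item If the move is $0$, consider slot $[80,81)$ and the five slots of
  $[110,115)$. In their holes, the background receives at most $6$, the job of
  $\lambda_0$ at most $5$, and the job of $\lambda_1$ at most $x$. No other
  small window contains them. Their extras add up to at most $12-(1-x)$.
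\end{itemize}
The improvement is thus $\max(x,1-x)$. This is at least $1/2$, and it equals
$1$ if the schedule is not continuous. By the definition of $B$, correctness
requires $L\ge B+J/2$ and $L\ge B+J$ respectively. \qed

\subsection{Proof of Lemma~\ref{lem:basic}}

The blockers have their own processors. Suppose that the first missed deadline
of a small job is $d$. Throughout $[d-\delta,d)$, processor $0$ serves small
jobs with deadlines in $(d-\delta,d]$. There is at most one such job per task,
so their total work is at most $\delta$ and they are all completed. This is a
contradiction.

Let the long window start at instant $a$. No long window is open in
$[a-3\delta,a)$. At most two jobs of each small task are pending during this
interval, with total work at most $2\delta$. So at some instant of it no small
job is pending. Hence every small job pending in the long window was released
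at $a-3\delta$ or later. (This is trivial if $a<3\delta$.) The span of a
charged job ends before the long window does. As $3\delta/\Lambda\le0.001$,
this span lies in $[-0.001,H+0.001]$.

This interval can hold at most $N_l$ spans of track $l$. The light jobs whose
spans it holds have total work at most $H$. If fewer than $N$ heavy jobs are
charged, the loss is therefore at most $w(N-1)+H\le wN-3H\le B$. Otherwise the
charged heavy spans form a full placement. Since $U'-d-s\ge1$, any other heavy
job is released before position $-0.9$ or after position $H+0.9$, so it is not
pending in the long window. \qed

\subsection{Proof of Lemma~\ref{lem:cost}}

A charged job is pending throughout its span. Call a hole of the long window
\emph{used} if it is given to a job, and \emph{useful} if that job is charged.
The loss is at most the work of the charged jobs minus the number of useful
holes. Every $1$-hole in a heavy span other than the background is useful.

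\paragraph{Charged light jobs.}
Consider an interval of length $100$ in one of the copies that avoids the spans
of the pad tracks and the convex hull of the walls of each meeting. Apart from
the background, it meets at most four heavy spans, each of length $15$. So it
has a subinterval of length $8$ that meets none of them.

Suppose that this subinterval lies in the span of a light job. That span meets
at most one span of the other light task, and the two jobs need only six holes
together. So the job is completed within its span, and is not charged.

Hence a charged light span extends by less than $101$ beyond each end of some
pad, or of the hull of the walls of some meeting. Each light task therefore has
at most $\zeta/4000$ charged jobs at the pads, and at most one at each meeting
of Adam.

\paragraph{Accounting.}
The pads contain at least $\zeta$ useful $1$-holes. Now remove from
$[0.001,H-0.001)$ the $2J$ gaps that lie in the two copies. Every remaining
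$2$-hole is useful, because it lies in a background span or in two pad spans.
What remains consists of $2(J-1)$ intervals of integer length $\Pi-1$, and of
three intervals whose lengths are within $0.02$ of an integer plus $0.1$. All
these integers add up to $\zeta+2A-2J$, so we get at least that many useful
$2$-holes.

We give each visited active site of either copy a \emph{gain} and a
\emph{quota}.
\begin{itemize}
\item At a site that is not a meeting of Adam, the gain is the number of
  $1$-holes in its shelters and chain spans. The quota is $30$.
\item At a meeting of Adam with gap $\Gamma$, the \emph{counted} holes are the
  $1$-holes with level in $[-1000,500)$ and the $2$-holes of $\Gamma$. The gain
  is the number of useful counted holes, plus the work of each light task that
  has no charged job at this meeting. The quota is $1021$.
\end{itemize}
The quotas of one copy add up to $Q$. Define the \emph{excess} of a site as its
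gain minus its quota. The estimates above and the definition of $B$ give
\begin{equation}\label{eq:loss}
\text{loss}\ \le\ B-(\text{sum of the excesses in both copies}).
\end{equation}

\paragraph{Private sites, and meetings that are not Adam's.}
At a private site the two shelters give a gain of at least $30$. A chain span
meets at most one of them. If its level is at distance at least $x+0.01$ from
the levels of both, with $x\in\{1,2\}$, it lengthens one shelter by at least
$x$ or is disjoint from both. The excess is then at least $x$. In particular it
is at least $1$ if (R2) fails.

At a tame meeting that is not Adam's, the shelter and the span of the first
head are more than $15$ apart. By the same argument, the excess is at least
$0$, and at least $1$ if (R3) fails.

\paragraph{Meetings that are not tame.}
Every meeting has excess at least $-15$, from its shelter and walls alone.
Suppose that a head has level at most $92$ at meeting $k$. Then $k\ge1$, since
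the start level of the head is at least $95$. At the eight preceding sites, this
head is at least $3$ below both shelters. Similarly, a head with level at least
$303$ is at least $3$ above both shelters at the eight following sites. Those
eight sites have total excess at least $16$, so together with the meeting they
have excess at least $1$. These groups of sites are disjoint for different
meetings.

\paragraph{Tame meetings of Adam.}
The following analysis does not depend on the direction of time, so it applies
to both copies. At most one span of each light task meets $[-1000,500)$.
Therefore:
\begin{quote}
$(*)$ The gain is at least the number of counted holes that are used. It is
strictly larger if $\lambda_1$ has no charged job here and receives no counted
hole.
\end{quote}
The walls and the shelter contain at least $998+15=1013$ useful $1$-holes.
There is a $1$-hole between $W_1$ and $W_2$, a $1$-hole between $W_2$ and
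$W_3$, and a $2$-hole in $\Gamma$. Note also that a charged job of $\lambda_1$
never receives a hole.

Suppose first that $\lambda_1$ has a charged job whose span does not contain
$[79,101]$. This span starts before level $-788$, so it must end by level
$101$, and so it starts by level $-899$. It then has at least eight $1$-holes
below $W_1$, all of which are used. By $(*)$ the gain is at least $1021$. From
now on we assume that a charged span of $\lambda_1$, if there is one, contains
$[79,101]$.

\smallskip\noindent
\emph{Case 1: $\lambda_0$ has a charged job here.} All $1$-holes of its span
are used. Together with the shelter, this gives a gain of at least $1020$ by
$(*)$. If a $2$-hole of $\Gamma$ is used, the gain is at least $1021$. Assume
that none is used. The gain is still at least $1021$ in two situations.
\begin{itemize}
\item The first head has level at most $97$. It is then pending at a $2$-hole
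  of $\Gamma$. As that hole is not used, processor $1$ serves the head at that
  instant, and the instant is outside the span of $\lambda_0$. This is one more
  used hole.
\item Task $\lambda_0$ is preferred throughout the site. Task $\lambda_1$ has
  no charged job here, since otherwise the $2$-holes of $\Gamma$ would be used.
  It receives no $1$-hole in the span of $\lambda_0$ or in the shelter. So
  either it receives one more counted hole, or the strict part of $(*)$
  applies.
\end{itemize}

\noindent
\emph{Case 2: $\lambda_0$ has no charged job here.} Its work, the walls and the
shelter contribute at least $1018$. If some chain has its level in
$(98.9,303)$, its span contains at least three $1$-holes between $W_3$ and the
shelter, and the gain is at least $1021$.

Otherwise both heads have their level in $(92,98.9]$, so both of their spans
contain $[98.9,107]$. The $1$-hole between $W_2$ and $W_3$ and the $2$-hole of
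$\Gamma$ are then useful, and the gain is at least $1020$. It is at least
$1021$ in two situations.
\begin{itemize}
\item The first head has level above $97$. Its span then contains a $1$-hole
  above $W_3$.
\item Task $\lambda_1$ is preferred at the $1$-hole between $W_1$ and $W_2$. If
  $\lambda_1$ has no charged job, its work is added to the gain. If it has one,
  this hole goes to a heavy job, and is useful.
\end{itemize}

Consider now the $j$-th meeting of Adam in the direct copy. Its excess is at
least $-1$. Equality in Case~1 requires $t_j=\beta_j=1$. Equality in Case~2
requires $t_j=\beta_j=0$ and a cell outside $(98.9,303)$. So the excess is
negative only if $t_j=\beta_j$ and (R4) holds at this meeting.

In the mirror copy the excess is never negative. If no $2$-hole of $\Gamma$ is
used, then $\lambda_0$ is preferred throughout, which settles Case~1, and the
second part of Case~2 cannot occur. If one is used, Case~1 is settled at once.
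In Case~2, the hole between $W_1$ and $W_2$ comes later in time than $\Gamma$,
so $\lambda_1$ is preferred there.

\paragraph{Summing up.}
The total excess of the mirror copy is at least $0$. That of the direct copy is
at least $-|\{j\mid\beta_j=t_j\}|$. If (R1), (R2) or (R3) fails, this bound
improves by $1$, and we may take $j_0=1$. If (R4) fails at the $j_0$-th meeting
of Adam, that meeting can be left out of the count. The lemma follows
from~\eqref{eq:loss}. \qed

\subsection{Proof of Lemma~\ref{lem:subsume}}

We consider only the first head and the cells. We show by induction on the
active sites that each of them has level at least $\mu_b-1.01$, where $b$ is
the bit with which it enters the site in the observed play. At its first active
site this follows from Lemma~\ref{lem:place}. At a later meeting it follows
from the preceding site, which has the same marks, because levels are
nondecreasing.

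We next check that a visitor that leaves a meeting with bit $1$ has level above
$\theta+1.01$ there.
\begin{itemize}
\item At a gate with $z=0$, the reference levels are the marks $\mu_b$. At a
  gate with $z=1$, the cell has level at least $98.99$, so by (R3) it is near
  the head. Both reference levels are then equal to the larger of the two marks
  $\mu_b$. In either case, each level is at least its reference level minus
  $2.02$. For a new bit $1$ this is at least $\theta+2.98$.
\item At a choice with observed move $1$, the head has level above $97$, and
  its threshold is $95$.
\item At a choice with observed move $0$, the head has level at most $97$. The
  cell enters with bit $1$, so its level is at least $98.99$, and it is not
  near the head. By (R3) or (R4), its level is at least $303$.
\end{itemize}

Now consider a private site that is not the first active site of its visitor.
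By (R2), the visitor is near a shelter. By (R1), this is not a moved shelter,
so the visitor is near $\mu_0$ or $\mu_1$. This suffices if its bit is $0$. If
its bit is $1$, its previous level exceeds $\mu_0+1.01$. We have just seen this
when the previous site is a meeting. When the previous site is private, it
holds because the upper mark of that site is at least $\mu_0+100$. So the
visitor is near $\mu_1$, which completes the induction.

This argument also shows that, when the bit is $1$, there is a shelter at
$\mu_1$. There is none at the first site visited by the head after the end of a
pass, and this site is active. Hence $h=0$ at the end of every pass. \qed

\section{Details for Section~\ref{sec:cont}}\label{app:cont}

\subsection{Proof of Lemma~\ref{lem:bias}}

For a prefix of a play, let $V$ be the largest probability with which Eve can
win from it against fair coins. Initially $V\le1/2$. At the end, $V=1$ if Eve
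has won, and $V=0$ otherwise. Gates and moves of Eve do not increase $V$.
Before a move of Adam, $V=(V_0+V_1)/2$, where $V_t$ is the value after move $t$.

Before the $j$-th move of Adam in the observed play, draw $\beta_j$ with
\[
\Pr[\beta_j=t]=\tfrac12-\tfrac14(V_t-V)\ \in\ [\tfrac38,\tfrac58].
\]
Fix the release sequence, and hence the observed play. Summing along this play
gives
\[
\sum_j\Pr[\beta_j=t_j]\ \le\ \tfrac J2-\tfrac14\bigl(V_{\mathrm{end}}-\tfrac12\bigr).
\]
We now apply Proposition~\ref{prop:sched}. If Eve wins the observed play, the
expected loss is at most $B+J/2-1/8$. If Adam wins it, one term of the sum can
be dropped, and the expected loss is at most $B+J/2+1/8-3/8$. \qed

\subsection{Proof of Theorem~\ref{th:cont}}

Use the second claim of Lemma~\ref{lem:game}, and let $\tau=\tau(B+J/2-1/8)$.
Continuous schedules make sense for fractional works. By
Proposition~\ref{prop:env} and Lemma~\ref{lem:bias}, $\tau$ is continuously
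online feasible exactly for non-members. Let $8\tau$ be obtained by multiplying
all parameters by $8$. Its parameters are integers, and we show that it is
continuously online feasible exactly when $\tau$ is.

Suppose that $\tau$ has a correct continuous online scheduler. For
$0\le\rho<8$, view the instants $8i+\rho$ as a time line indexed by $i$. A job
of $8\tau$ released at $r$ appears on it at $\lceil(r-\rho)/8\rceil$, with the
deadline of the corresponding task of $\tau$, and the periods of $\tau$ are
respected. Run the scheduler separately on each of the eight time lines. This
is online, and each line provides one eighth of the work of each job.

Conversely, suppose that $8\tau$ has such a scheduler. Given releases of
$\tau$, multiply their instants by $8$. At instant $i$, give each job the
average of the service that it would receive at $8i,\dots,8i+7$. No release
occurs at $8i+1,\dots,8i+7$, so this is online, and it is correct for $\tau$.
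\qed

\end{document}
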